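\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the balanced Pachner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izmestiev, Klee, and Novik proved that PL homeomorphic balanced closed combinatorial manifolds are connected by cross-flips. We give a short proof based on a single operation: subdividing the same face in every term of a sequence of moves. The proof starts from Alexander's theorem on stellar moves and needs no cobordisms or simplicial posets. Pachner's theorem and its colored version are not assumed, but are obtained along the way.
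\end{abstract}

\maketitle

\section{Introduction}

Alexander \cite{Alexander} showed that PL homeomorphic simplicial complexes are related by stellar subdivisions and their inverses. For closed combinatorial manifolds of a given dimension, Pachner \cite{Pachner} replaced this infinite family of moves by a finite one, the \emph{bistellar flips}. Izmestiev, Klee, and Novik \cite{IKN} extended Pachner's theorem to \emph{properly colored} complexes, in which the two ends of every edge have different colors. A $d$-dimensional complex needs at least $d+1$ colors. If there is a color to spare, then bistellar flips still suffice.

\begin{theorem}[\cite{IKN}]\label{color-thm}
Let $m\ge d+2$, and let $\Delta$ and $\Gamma$ be PL homeomorphic closed combinatorial $d$-manifolds, properly colored from the same set of $m$ colors. Then bistellar flips lead from $\Delta$, with its coloring, to $\Gamma$, with its coloring, through properly $m$-colored complexes. No flip changes the color of a vertex.
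\end{theorem}

A $d$-dimensional complex with a proper $(d+1)$-coloring is called \emph{balanced}. For such complexes the appropriate moves are the \emph{cross-flips}, which are modeled on the cross-polytope as bistellar flips are modeled on the simplex. The main theorem of \cite{IKN}, in its strong form, reads as follows.

\begin{theorem}[\cite{IKN}]\label{main-thm}
Two balanced closed combinatorial $d$-manifolds are connected by cross-flips if and only if they are PL homeomorphic. In that case the cross-flips can be chosen to carry any given proper coloring of the first by $\{0,\dots,d\}$ to any given such coloring of the second.
\end{theorem}

The proof in \cite{IKN} relies on Pachner's theorem and on another result of Pachner, that every combinatorial sphere bounds a shellable ball. It records a sequence of flips as a $(d+1)$-dimensional simplicial poset, called a shellable pseudo-cobordism, and develops the composition, decomposition, and subdivision of these objects. It then separates the two ends of the pseudo-cobordism, applies an extension theorem for colorings, and turns simplices into cross-polytopes by a ``diamond operation.'' Juhnke-Kubitzke and Venturello \cite{JKV} adapted this argument to manifolds with boundary. We know of no other proof in general dimension.

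The proof given here never leaves dimension $d$. Take a sequence of flips and perform a stellar subdivision at the same set $F$ in each of its terms. A direct computation shows that the results are again connected by flips. We use this operation three times.
\begin{enumerate}
\item If the sequence starts at $\Delta$ and deletes $F$, then its last term is unaffected. So $\Delta$ is connected by flips to its own subdivision. This yields Pachner's theorem, in a form that keeps track of the names of the vertices.
\item If $F$ consists of two vertices of color $i$, give the new vertex the color $i+1$ modulo $m$. Repeating this removes all conflicts and proves Theorem~\ref{color-thm}.
\item With only $d+1$ colors, the same rule turns each flip into a cross-flip. This proves Theorem~\ref{main-thm}.
\end{enumerate}

Several ideas are borrowed. The overall plan of repairing an uncolored sequence of flips by subdivision is that of \cite{IKN}. Lemma~\ref{lem:flip} is an explicit counterpart of the result on subdivided pseudo-cobordisms in \cite[\S5.3]{IKN}, and it describes intermediate complexes as intersections, as in \cite[\S4.3]{IKN}. Step (3) produces the same subdivision as the diamond operation. The double induction in step (1), including the device of renaming a vertex of a link, follows Lickorish's account \cite[\S5]{Lickorish} of the work of Newman and Pachner. There it is carried out for a larger class of moves, the stellar exchanges, which Lemma~\ref{lem:flip} lets us avoid. The rule in step (2) is the familiar one of parking on a circle \cite{FR}, and Lutz and Nevo \cite{LN} used edge subdivisions to repair sequences of moves between flag complexes.

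Section~2 collects the definitions and the results we quote. Section~3 describes how moves behave under subdivision. Step (1) is carried out in Section~4, and steps (2) and (3) in Section~5. Section~6 contains two remarks.

\section{Background and definitions}

\subsection{Simplicial complexes and combinatorial manifolds}
Complexes are finite and abstract, and contain the empty face. Their vertices come from a fixed infinite set, and we distinguish between equal and isomorphic complexes. A vertex is \emph{new} if it occurs in none of the complexes or sets under discussion. We abbreviate $F\cup\{v\}$ to $F\cup v$ and $F\setminus\{v\}$ to $F\setminus v$.

The complex of all subsets of $F$ is $\ov F$, and that of its proper subsets is $\partial\ov F$. The join is denoted by $*$. The \emph{link} of a face $F\in\Delta$ and the subcomplex \emph{induced} on a set $W$ are
\[
\lk_\Delta(F)=\{G \mid G\cap F=\emptyset,\ G\cup F\in\Delta\},\qquad
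\Delta_W=\{G\in\Delta\mid G\subseteq W\}.
\]

A \emph{combinatorial $d$-sphere} is a complex PL homeomorphic to the boundary of a $(d+1)$-simplex; for $d=-1$ this is $\{\emptyset\}$. A \emph{closed combinatorial $d$-manifold} is a $d$-dimensional complex whose vertex links are combinatorial $(d-1)$-spheres. We do not require it to be connected. It is standard that this property is invariant under PL homeomorphism, and that the link of every nonempty face $F$ is then a combinatorial $(d-|F|)$-sphere \cite[Lemma~3.2 and Theorem~4.5]{Lickorish}.

\subsection{Stellar moves}
Let $F$ be a nonempty finite set and let $w$ be a vertex that is in neither $F$ nor $\Delta$. For a finite set $G$, put $G^*=G$ if $w\notin G$, and $G^*=(G\setminus w)\cup F$ if $w\in G$. Define
\begin{equation}\label{eq:sd}
\sd_F(\Delta)=\{G\mid F\not\subseteq G \text{ and } G^*\in\Delta\}.
\end{equation}
If $F\in\Delta$, this is the usual \emph{stellar subdivision}, which replaces $\ov F*\lk_\Delta(F)$ with $\ov{\{w\}}*\partial\ov F*\lk_\Delta(F)$. If $F\notin\Delta$, then $\sd_F(\Delta)=\Delta$. Clearly $\sd_F$ respects inclusions and unions of complexes.

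Subdividing at a single vertex renames that vertex $w$. Every isomorphism is a composition of such renamings: first give all vertices new names, and then give them their final names. Hence Alexander's theorem can be stated without mentioning isomorphisms.

\begin{theorem}[Alexander \cite{Alexander}; see {\cite[Theorem 4.5]{Lickorish}}]\label{thm:Alexander}
Two complexes are PL homeomorphic if and only if they are connected by stellar subdivisions and their inverses.
\end{theorem}

\subsection{Bistellar moves}
We say that $\Delta\to\Delta'$ is a \emph{move with support $W$} if every set not contained in $W$ is a face of both complexes or of neither. Such a move \emph{replaces} $\Delta_W$ with $\Delta'_W$.

A \emph{bistellar flip} $(A,B)$, or simply a \emph{flip}, is a move with support $S=A\sqcup B$ that replaces $\ov A*\partial\ov B$ with $\partial\ov A*\ov B$. In other words, for all $G\subseteq S$,
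\begin{equation}\label{eq:flip}
G\notin\Delta\iff B\subseteq G,\qquad\qquad G\notin\Delta'\iff A\subseteq G.
\end{equation}
This is the usual notion. Indeed, $A$ and $B$ are nonempty, and since $A\notin\Delta'$, all faces of $\Delta$ containing $A$ lie in $S$. Thus the flip can be applied to $\Delta$ exactly when $A$ is a nonempty face, $\lk_\Delta(A)=\partial\ov B$, and $B\notin\Delta$.

Flips preserve the PL type, because $\sd_A(\Delta)=\sd_B(\Delta')$. In a closed combinatorial $d$-manifold the support of a flip has $d+2$ elements. We write $\Delta\sim\Gamma$ if some sequence of flips starts at $\Delta$ and ends at $\Gamma$ itself, not merely at an isomorphic copy. This is an equivalence relation.

\subsection{Shellability and cross-flips}
A pure $d$-dimensional complex is \emph{shellable} if its facets can be ordered so that each one after the first meets the union of its predecessors in a pure $(d-1)$-dimensional complex. Any nonempty set of facets of the boundary of a simplex generates a shellable complex. We use the following elementary fact.

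\begin{theorem}[Provan--Billera {\cite[Corollary 2.9]{PB}}]\label{thm:PB}
Stellar subdivisions of shellable complexes are shellable.
\end{theorem}

The boundary of the $(d+1)$-dimensional cross-polytope is
\[
\C_d=\partial\ov{\{x_0,y_0\}}*\partial\ov{\{x_1,y_1\}}*\cdots*\partial\ov{\{x_d,y_d\}}.
\]
It is properly colored by giving $x_i$ and $y_i$ the color $i$. Two pure $d$-dimensional subcomplexes of a $d$-sphere are \emph{complementary} if each facet of the sphere belongs to exactly one of them.

\begin{definition}[{\cite[\S2.5]{IKN}}]
Let $D$ and $D'$ be complementary shellable subcomplexes of a copy of $\C_d$. A \emph{cross-flip} on a balanced combinatorial $d$-manifold is a move, supported on the vertex set of this copy, that replaces $D$ with $D'$.
\end{definition}

In particular, $D$ is an induced subcomplex of the manifold, as required in \cite{IKN}. Being shellable, $D$ and $D'$ are combinatorial balls \cite{DK}, and they have the same boundary. So cross-flips preserve the PL type, which is the easy direction of Theorem~\ref{main-thm}.

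\section{Stellar subdivisions of moves}

Whenever we apply $\sd_F$ to several complexes at once, we use the same new vertex $w$ in all of them.

\begin{lemma}\label{lem:local}
Let $\Delta\to\Delta'$ be a move with support $W$ that replaces $D$ with $D'$.
\begin{enumerate}
\item If $F\not\subseteq W$, then $\sd_F(\Delta)\to\sd_F(\Delta')$ has support $W$ and replaces $D$ with $D'$.
\item If $F\subseteq W$, then it has support $W\cup w$ and replaces $\sd_F(D)$ with $\sd_F(D')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W'=W$ in the first case and $W'=W\cup w$ in the second. In both cases $G\subseteq W'$ if and only if $G^*\subseteq W$. By \eqref{eq:sd}, the two subdivisions therefore agree on sets not contained in $W'$, and they induce $\sd_F(D)$ and $\sd_F(D')$ on $W'$. In the first case $F$ is a face of neither $D$ nor $D'$, so these are $D$ and $D'$.
\end{proof}

When the move is a flip, the second case can be factored into flips.

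\begin{lemma}\label{lem:flip}
Let $\Delta\to\Delta'$ be a flip with support $S$, and let $\emptyset\neq F\subseteq S$. Then $\sd_F(\Delta)$ is transformed into $\sd_F(\Delta')$ by $|F|$ flips, whose supports are the sets $(S\setminus v)\cup w$ with $v\in F$.
\end{lemma}

\begin{proof}
Let the flip be $(A,B)$. List $F=\{v_1,\dots,v_k\}$ so that the elements of $B$ precede those of $A$, and put $S_t=(S\setminus v_t)\cup w$. For $0\le t\le k$, define the complex
\[
\Delta_t=\bigl(\sd_F(\Delta)\cup\ov{S_1}\cup\dots\cup\ov{S_t}\bigr)\cap
\bigl(\ov{S_{t+1}}\cup\dots\cup\ov{S_k}\cup\sd_F(\Delta')\bigr).
\]
Since $\Delta\subseteq\ov S\cup\Delta'$ and $\sd_F(\ov S)=\ov{S_1}\cup\dots\cup\ov{S_k}$, we have $\Delta_0=\sd_F(\Delta)$. Likewise $\Delta_k=\sd_F(\Delta')$. By construction $\Delta_{t-1}\to\Delta_t$ is a move with support $S_t$. We check that it is a flip.

Let $G\subseteq S_t$. Then $F\not\subseteq G$ and $G^*\subseteq S$, so \eqref{eq:sd} and \eqref{eq:flip} show that $G\notin\sd_F(\Delta)$ if and only if $B\subseteq G^*$. Also, $G\not\subseteq S_r$ if and only if $v_r\in G$. Hence
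\[
G\notin\Delta_{t-1}\iff B\subseteq G^*\ \text{ and }\ v_1,\dots,v_{t-1}\in G.
\]
If $v_t\in B$, then, as $v_t\notin G$, the inclusion $B\subseteq G^*$ means that $G$ contains $w$ and $B\setminus F$. If $v_t\in A$, then $B\cap F\subseteq\{v_1,\dots,v_{t-1}\}$, and the inclusion adds only the condition $B\setminus F\subseteq G$. The same reasoning applies to $\Delta_t$, with $A$ in place of $B$ and the order reversed. Thus $G\notin\Delta_{t-1}$ if and only if $B_t\subseteq G$, and $G\notin\Delta_t$ if and only if $A_t\subseteq G$, where
\begin{align*}
B_t&=(B\setminus F)\cup\{v_1,\dots,v_{t-1}\}, &&\text{together with $w$ if $v_t\in B$},\\
A_t&=(A\setminus F)\cup\{v_{t+1},\dots,v_k\}, &&\text{together with $w$ if $v_t\in A$}.
\end{align*}
Since $S_t=A_t\sqcup B_t$, this is \eqref{eq:flip}.
\end{proof}

\section{Pachner's theorem with named vertices}

Pachner's theorem is usually stated up to isomorphism. The following form allows us to give the two ends of a sequence of flips disjoint vertex sets, and so to color them independently.

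\begin{theorem}\label{thm:Pachner}
If $\Delta$ and $\Gamma$ are PL homeomorphic closed combinatorial $d$-manifolds, then $\Delta\sim\Gamma$.
\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=-1$ being trivial. Consider two statements about a nonempty face $F$ of a closed combinatorial $d$-manifold $\Delta$:
\begin{enumerate}
\item[(a)] $\Delta\sim\Delta'$ for some $\Delta'$ with $F\notin\Delta'$;
\item[(b)] $\Delta\sim\sd_F(\Delta)$, for any choice of the vertex $w$ outside $\Delta$.
\end{enumerate}
By Theorem~\ref{thm:Alexander} it suffices to prove (b) for all $\Delta$ and $F$.

\emph{Statement {\rm(a)} implies {\rm(b)}.} If $w$ occurs in the sequence of flips from $\Delta$ to $\Delta'$, replace it there by a new vertex. Now apply $\sd_F$ to the whole sequence. Lemmas~\ref{lem:local}(1) and~\ref{lem:flip} give
\[
\sd_F(\Delta)\sim\sd_F(\Delta')=\Delta'\sim\Delta.
\]

\emph{Proof of {\rm(a)}.} The link $L=\lk_\Delta(F)$ is a combinatorial sphere of dimension less than $d$. By the induction on $d$, flips transform it into the boundary of a simplex. Let $n$ be the least number of flips needed; it depends only on the isomorphism type of $L$. We prove (a), and with it (b), for all $\Delta$ and $F$ by lexicographic induction on $(\dim L,n)$.

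If $n>0$, let $(A,B)$ be the first flip of a shortest sequence. If $n=0$, put $A=\emptyset$ and write $L=\partial\ov B$. In both cases
\[
\lk_\Delta(F\cup A)=\partial\ov B\qquad\text{and}\qquad B\notin L.
\]

We first arrange that $B\notin\Delta$. If $|B|=1$, then its element is not a vertex of $L$, and we may take it to be new. If $|B|\ge2$, pick $b\in B$. This is a vertex of $L$, and the link of $F\cup b$ has smaller dimension than $L$. By (b) for that face, we may replace $\Delta$ with $\sd_{F\cup b}(\Delta)$; call the new vertex $b'$. By \eqref{eq:sd}, $F$ is still a face, and its link is $L$ with $b$ renamed $b'$. So $(\dim L,n)$ is unchanged, and the role of $B$ passes to $B'=(B\setminus b)\cup b'$. Again by \eqref{eq:sd}, $B'$ is not a face of the subdivision, because $(B')^*=F\cup B\notin\Delta$.

Now the flip $(F\cup A,B)$ can be applied. If $n=0$, it deletes $F$. If $n>0$, then $F$ survives and, by \eqref{eq:flip}, its link undergoes the flip $(A,B)$. This lowers $n$, and the induction is complete.
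\end{proof}

\section{Colored and balanced manifolds}

In both proofs we may assume that the two manifolds $\Delta$ and $\Gamma$ have disjoint vertex sets. Otherwise we pass through a colored copy of $\Gamma$ on new vertices.

\subsection{Proof of Theorem \ref{color-thm}}
Take the colors to be the elements of $\mathbb Z/m$. We prove a slightly more precise statement.

\begin{proposition}\label{prop:color}
Let $\Delta$ and $\Gamma$ be as in Theorem~\ref{color-thm}, with disjoint vertex sets. There are a sequence of flips from $\Delta$ to $\Gamma$ and a coloring $\kappa$ of all vertices occurring in it such that $\kappa$ extends the two given colorings and is injective on the support of each flip.
\end{proposition}

This implies Theorem~\ref{color-thm}, since every edge that occurs in the sequence either belongs to $\Delta$ or lies in a support.

\begin{proof}
Take any sequence of flips from $\Delta$ to $\Gamma$, using Theorem~\ref{thm:Pachner}, and extend the two colorings arbitrarily to the other vertices. Suppose that some support contains a pair $e$ of vertices of the same color $i$. Apply $\sd_e$ to the whole sequence, and give the new vertex $w$ the color $i+1$.

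The two ends do not change, since $e$ is a face of neither. By Lemma~\ref{lem:local}(1), a flip whose support does not contain $e$ remains a flip with the same support. By Lemma~\ref{lem:flip}, a flip with support $S\supseteq e$ turns into two flips, with supports $(S\setminus v)\cup w$ for $v\in e$.

It remains to show that this step can be repeated only finitely often. Let $[c]\in\{0,\dots,m-1\}$ denote the representative of $c\in\mathbb Z/m$. For a support $S$, put
\[
h(S)=\sum_{u\in S}\ \sum_{c\notin\kappa(S)}[c-\kappa(u)].
\]
Let $S\supseteq e$ and $S'=(S\setminus v)\cup w$ with $v\in e$. Since $S$ repeats a color and $|S|=d+2\le m$, at least one color $c$ is missing from $S$. For each such $c$ we have $c\ne i$, and so
\[
[c-\kappa(w)]=[c-\kappa(v)]-1.
\]
Moreover, every color missing from $S'$ is missing from $S$, because the other vertex of $e$ still has color $i$. Therefore $h(S')<h(S)$. As $2\cdot3^{h-1}<3^h$, the sum of the positive integers $3^{h(S)}$ over all flips of the sequence strictly decreases at each step.
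\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}
The easy direction was noted in Section~2. For the other, let $\Delta$ and $\Gamma$ be PL homeomorphic and properly colored by $\{0,\dots,d\}$. Apply Proposition~\ref{prop:color} with $m=d+2$, so that each support has exactly one vertex of each of the colors $0,\dots,d+1$. Recolor all vertices of color $d+1$ with the color $0$. This does not affect $\Delta$ or $\Gamma$.

We now perform rounds $i=0,1,\dots,d-1$. In round $i$, go through all pairs $e$ of vertices of color $i$ that occur in the sequence. For each of them, apply $\sd_e$ to the whole sequence and give the new vertex the color $i+1$. This time we insert no intermediate complexes, and we follow each move using Lemma~\ref{lem:local} alone. As before, the two ends do not change. We show that every move becomes a cross-flip.

Fix one of the flips. Write its support as $\{y_0,x_0,x_1,\dots,x_d\}$, where the subscripts are the colors. We claim that after $i$ rounds, $0\le i\le d$, the move has support
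\[
W_i=\{x_0,\dots,x_d\}\cup\{y_0,\dots,y_i\},
\]
again colored by subscripts, and exchanges two complementary shellable subcomplexes of the sphere
\[
\Sigma_i=\partial\ov{\{x_0,y_0\}}*\cdots*\partial\ov{\{x_{i-1},y_{i-1}\}}*\partial\ov{\{y_i,x_i,x_{i+1},\dots,x_d\}}.
\]

For $i=0$ this follows from the definition of a flip. Suppose it holds for some $i<d$. The only pair of color $i$ in $W_i$ is $e=\{x_i,y_i\}$; call the vertex that subdivides it $y_{i+1}$. By Lemma~\ref{lem:local}, the other subdivisions of round $i$ change neither the support nor the two subcomplexes. The subdivision at $e$ enlarges the support to $W_{i+1}$ and applies $\sd_e$ to both subcomplexes. They remain shellable by Theorem~\ref{thm:PB}, and they are complementary in $\sd_e(\Sigma_i)$. Finally, \eqref{eq:sd} gives
\[
\sd_e\bigl(\partial\ov{\{y_i,x_i,x_{i+1},\dots,x_d\}}\bigr)
=\partial\ov{\{x_i,y_i\}}*\partial\ov{\{y_{i+1},x_{i+1},\dots,x_d\}},
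\]
so $\sd_e(\Sigma_i)=\Sigma_{i+1}$. This proves the claim.

Now $\Sigma_d$ is $\C_d$ with its proper coloring. Hence, after the last round, each move exchanges complementary shellable subcomplexes of a copy of $\C_d$ and creates only properly colored edges. Starting from $\Delta$, it follows that all the complexes are properly colored by $\{0,\dots,d\}$ and that all the moves are cross-flips. The sequence ends at $\Gamma$ with its given coloring.\qed

\section{Concluding remarks}

\subsection{Basic cross-flips}
In the last proof, the facet $\{x_0,\dots,x_d\}$ of $\Sigma_0$ is never subdivided. The facet opposite $x_i$ is subdivided into those facets of $\C_d$ that contain $y_i$ and $x_{i+1},\dots,x_d$. Up to reversing the order of the colors, this is the diamond operation of \cite[\S3.3]{IKN}. So our sequence consists of \emph{basic} cross-flips, and we recover the observation of \cite{IKN} that these suffice. They are enumerated in \cite{JKV}.

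\subsection{The number of moves}
For $m=d+2$, every support satisfies $h(S)\le(d+2)^3$, and the proof of Theorem~\ref{main-thm} adds no moves to the sequence of Proposition~\ref{prop:color}. Hence, if $\Delta$ and $\Gamma$ have disjoint vertex sets and are connected by $N$ bistellar flips, then they are connected by at most $3^{(d+2)^3}N$ cross-flips. We have not tried to optimize the dependence on $d$.

\begin{thebibliography}{9}

\bibitem{Alexander}
J.~W. Alexander, \emph{The combinatorial theory of complexes}, Ann. of Math. (2) \textbf{31} (1930), 292--320.

\bibitem{DK}
G.~Danaraj and V.~Klee, \emph{Shellings of spheres and polytopes}, Duke Math. J. \textbf{41} (1974), 443--451.

\bibitem{FR}
D.~Foata and J.~Riordan, \emph{Mappings of acyclic and parking functions}, Aequationes Math. \textbf{10} (1974), 10--22.

\bibitem{IKN}
I.~Izmestiev, S.~Klee, and I.~Novik, \emph{Simplicial moves on balanced complexes}, Adv. Math. \textbf{320} (2017), 82--114; arXiv:1512.04384.

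\bibitem{JKV}
M.~Juhnke-Kubitzke and L.~Venturello, \emph{Balanced shellings and moves on balanced manifolds}, arXiv:1804.06270.

\bibitem{Lickorish}
W.~B.~R. Lickorish, \emph{Simplicial moves on complexes and manifolds}, Proceedings of the Kirbyfest, Geom. Topol. Monogr. \textbf{2} (1999), 299--320.

\bibitem{LN}
F.~H. Lutz and E.~Nevo, \emph{Stellar theory for flag complexes}, Math. Scand. \textbf{118} (2016), 70--82; arXiv:1302.5197.

\bibitem{Pachner}
U.~Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. \textbf{12} (1991), 129--145.

\bibitem{PB}
J.~S. Provan and L.~J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

\end{thebibliography}

\end{document}
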